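# Non-extensive chaos in pulse-coupled neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two symmetrically coupled populations of $N$ identical leaky integrate-and-fire neurons have been found numerically to sustain collective chaos with several positive Lyapunov exponents. We prove that this chaos cannot be extensive. Whenever the neurons of each population start from distinct potentials, the sum of the first $k$ exponents is at most $C\log(k+1)$, with $C$ independent of $N$. The number of exponents above any positive threshold therefore stays bounded in the thermodynamic limit. The Kolmogorov–Sinai entropy is $O(\log N)$ and, in stationary states without clusters, the bulk exponents are $O(N^{-1}\log N)$. For identical phase oscillators with an arbitrary smooth mean-field coupling, we prove that the topological entropy is bounded independently of $N$.

## Introduction

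The rate at which a large network produces information is a basic property of any model of neural activity. It is controlled by the Lyapunov spectrum $\lambda_1\ge\lambda_2\ge\dots$, and chaos is called extensive when the sum of the positive exponents grows in proportion to the number of units. Ensembles of identical oscillators with one variable each are a delicate case: no unit can be chaotic by itself, but the population has arbitrarily many degrees of freedom. For sinusoidal coupling, the constants of motion of Watanabe and Strogatz [1] confine chaos to a few dimensions. No such reduction is known for leaky integrate-and-fire (LIF) neurons.

Olmi, Politi and Torcini [2] found collective chaos in two populations of identical LIF neurons. Their simulations showed at least three positive exponents, and a bulk spectrum flattening as $N^{-\beta}$, with the tentative estimate $\beta\approx1.5$. They left open whether the instability is extensive or sub-extensive. The value $\beta=2$ had been obtained for regular regimes, namely splay states [3] and partial synchronization [4]. Chaos has since been reported for identical neurons with delay [5] and for identical phase oscillators [6,7].

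The closest general theory is that of Takeuchi *et al.* [8]. On the basis of stochastic models and simulations, they proposed that globally coupled identical units have a bulk spectrum approaching the single-unit exponent as $N^{-1/2}$. It would be bordered by bands of $O(\log N)$ exponents that stay away from that value. On the rigorous side, Ahmad and Tanzi [9] have recently related the sensitivity of macroscopic observables of coupled maps to the mean-field dynamics. Their limit $N\to\infty$ is taken first, and they do not bound the spectrum of the finite system.

In this Letter we bound the whole spectrum of the model of [2], for every $N$ and without any assumption on the attractor. We show that chaos is not extensive, and that there is no growing band of exponents bounded away from zero above the bulk. We then obtain a stronger bound for Kuramoto-like oscillators. As far as we know, neither bound was previously available.

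## The model

The potentials $x_j^p\in[0,1)$, with $j=1,\dots,N$ and $p=0,1$, obey

$$\dot x_j^p=a-x_j^p+I^p,\qquad I^p=g_sE^p+g_cE^{1-p},\tag{1}$$

and are reset to $0$ on reaching $1$. If $t_n^p$ are the spike times of population $p$, the fields satisfy $\dot E^p=P^p-\alpha E^p$ and $\dot P^p=-\alpha P^p+\alpha^2N^{-1}\sum_n\delta(t-t^p_n)$, with $E^p,P^p\ge0$. Thus

$$E^p(t)=[E^p(0)+tP^p(0)]e^{-\alpha t}+\frac1N\sum_n\kappa(t-t_n^p),\tag{2}$$

where $\kappa(t)=\alpha^2te^{-\alpha t}$ for $t>0$ and $\kappa(t)=0$ otherwise. The phase space has dimension $d=2N+4$, and $\Phi_t$ denotes the evolution.

We assume $a>1$, $\alpha>0$, $g_s,g_c\ge0$ and $G=g_s+g_c<1$. This includes the chaotic state of [2], where $G=0.24$. Constants $C$ depend only on these four parameters. The index $p$ is omitted when possible. For a function or a finite sequence, $\|\cdot\|_{BV}$ is the supremum of the modulus plus the total variation. This norm is submultiplicative.

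We first bound the orbits. The mean potential $\bar x\in[0,1]$ of a population has derivative $a-\bar x+I-N^{-1}\sum_n\delta(t-t_n)$. Convolving with $\kappa$ and integrating by parts gives

$$E(t)\le[E(0)+tP(0)]e^{-\alpha t}+a+\alpha+\int_0^t\kappa(t-r)I(r)\,dr .$$

Since $\int\kappa=1$ and $G<1$, the fields are bounded and $\limsup E\le(a+\alpha)/(1-G)$. The interspike intervals of each neuron then lie between two positive constants $T_-$ and $T_+$, and $P$ is bounded as well.

Every orbit therefore ends up in a box $\mathcal B=[0,1)^{2N}\times[0,C]^4$, and the bounds hold uniformly for orbits starting in $\mathcal B$. We may restrict attention to these orbits. Along them $|\dot I|\le C$, and $\|\dot I\|_{BV}\le C$ on time intervals of bounded length.

A state is *unclustered* if the potentials within each population are distinct, which is true of Lebesgue-almost every state. Neurons with a common input cannot merge or overtake one another. If $x_1>\dots>x_N$ at time $0$, the spikes $t_1<t_2<\dots$ are therefore emitted cyclically, and

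$$e^{t_n}=x_n+\int_0^{t_n}e^r(a+I)\,dr\quad(n\le N),\qquad e^{t_{n+N}}=\int_{t_n}^{t_{n+N}}e^r(a+I)\,dr.\tag{3}$$

These threshold conditions are $C^1$ in the initial data and the spike times, even when spikes coincide. In chronological order, their Jacobian with respect to the spike times is triangular, and its diagonal does not vanish because $a-1+I>0$. Hence each spike time is a $C^1$ function of the initial state $X$, and $D\Phi_t(X)$ exists when $t$ is not a spike time.

The largest growth rate of $k$-dimensional volumes is

$$\Lambda_k(X)=\limsup_{t\to\infty}\frac1t\log\|\wedge^kD\Phi_t(X)\|,$$

where $\|\wedge^kA\|$ is the product of the $k$ largest singular values of $A$. For typical orbits of an ergodic measure, $\Lambda_k=\lambda_1+\dots+\lambda_k$.

**Theorem 1.** *For every $N$, every unclustered $X$ and every $k\le d$,*

$$\Lambda_k(X)\le C\log(k+1).$$

In particular $\lambda_k\le Ck^{-1}\log(k+1)$. At most $C\varepsilon^{-1}\log(2+\varepsilon^{-1})$ exponents exceed $\varepsilon>0$, whatever the size of the network. The proof occupies the next two sections.

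## Gap dynamics

The logarithms of the gaps between neurons were used in [2] to avoid round-off errors. They are also the variables in which the tangent dynamics is simplest. Define

$$\ell_n=\log\int_{t_n}^{t_{n+1}}e^r(a-1+I)\,dr,\qquad\varphi(I)=\log\frac{a+I}{a-1+I},$$

and let $\bar I_n$ be the average of $I$ on $[t_n,t_{n+1}]$ with weight $e^r$. Subtracting consecutive equations in (3) gives the exact relations

$$\ell_n=\log(x_n-x_{n+1})\quad(n<N),\qquad\ell_{n+N}=\ell_n+\varphi(\bar I_n).\tag{4}$$

A change of time origin adds the same constant to all the $\ell_n$, and so does not affect their perturbations $\delta\ell_n$.

Choose the origin so that no integer is a spike time. We measure a tangent vector at time $0$ by

$$\rho=\sum_p\Big(|\delta x_1^p|+\sum_{j<N}|\delta x_j^p-\delta x_{j+1}^p|+|\delta E^p|+|\delta P^p|\Big).$$

**Lemma 1.** *All components of the evolved tangent vector are bounded by $C\rho$ for $0\le t\le1$. The sequence $c_n=\delta\ell_{n+N}-\delta\ell_n$, restricted to $t_n<1$, satisfies $\|c\|_{BV}\le C\rho$.*

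*Proof.* We work on the window $[0,1+T_+]$, in which each neuron fires at most $C$ times. Put $\tau_n=\delta t_n$ and $Q(t)=\int_0^te^r\delta I(r)\,dr$. Linearizing (3) and (2) gives

$$\begin{aligned}
e^{t_n}[a-1+I(t_n)]\,\tau_n&=-\delta x_n-Q(t_n)\qquad(n\le N),\\
e^{t_{n+N}}[a-1+I(t_{n+N})]\,\tau_{n+N}&=e^{t_n}[a+I(t_n)]\,\tau_n-Q(t_{n+N})+Q(t_n),
\end{aligned}\tag{5}$$

$$\delta E(t)=[\delta E(0)+t\,\delta P(0)]e^{-\alpha t}-\frac1N\sum_n\kappa'(t-t_n)\,\tau_n.\tag{6}$$

Let $\sigma(t)$ be the largest $|\tau_n^p|$ with $t_n^p\le t$. By (6), $|\delta I(t)|\le C\rho+C\sigma(t)$. Iterating (5) at most $C$ times then gives $\sigma(t)\le C\rho+C\int_0^t\sigma$. By Gronwall's inequality, $\sigma\le C\rho$ on the window. The first claim follows from the explicit solution of the equations between spikes.

Since $\kappa'$ has bounded variation, (6) also gives $\|\delta I\|_{BV}\le C\rho$. In particular $Q$ has Lipschitz constant at most $C\rho$. The times $t_n$ increase with $n$, so the first line of (5) shows that $(\tau_1,\dots,\tau_N)$ has $BV$ norm at most $C\rho$. The second line carries this bound from each round of $N$ spikes to the next. There are at most $C$ rounds, so $\|\tau\|_{BV}\le C\rho$.

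Now write $\bar I_n=\int_0^1I(r_n(\xi))\,d\xi$, where $e^{r_n(\xi)}=(1-\xi)e^{t_n}+\xi e^{t_{n+1}}$. As $\xi$ goes from $0$ to $1$, the perturbation $\delta r_n(\xi)$ moves monotonically from $\tau_n$ to $\tau_{n+1}$. Setting $\tau(r_n(\xi))=\delta r_n(\xi)$ thus defines a function $\tau(r)$ with the same $BV$ norm as the sequence.

Differentiation under the integral shows that $\delta\bar I_n$ is the weighted average on $[t_n,t_{n+1}]$ of

$$J=\delta I+\dot I\,\tau,\qquad\|J\|_{BV}\le C\rho.$$

Averaging over consecutive intervals does not increase the $BV$ norm. Hence $\|\delta\bar I\|_{BV}\le C\rho$, and likewise $\|\varphi'(\bar I)\|_{BV}\le C$. By (4), $c_n=\varphi'(\bar I_n)\,\delta\bar I_n$, which proves the second claim. ∎

We now represent the tangent vector at each integer time $s$ by a vector $w(s)\in\mathbb R^D$, with $D=2N+6$:

- The first $2N$ components are $u_j^p(s)=\delta\ell_n^p$, where $t_n^p$ is the first spike of neuron $j$ after time $s$.
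- The last six are $\delta E^p$, $\delta P^p$ and the perturbation of the highest potential of each population.

By (4), $\delta x_j-\delta x_{j+1}=(x_j-x_{j+1})u_j$ for the $N-1$ gaps of each population that do not contain the reset. These relations define a linear map $R_s$ from all of $\mathbb R^D$ to tangent vectors. It recovers the tangent vector from $w(s)$, and its norm is bounded uniformly in $s$. The gaps of a population add up to less than one. There is therefore a probability vector $\gamma^{(s)}$ such that the size $\rho$ of $R_sw$, with the neurons ordered at time $s$, is at most $8\sum_i\gamma_i^{(s)}|w_i|$.

The increment $u_j(s+1)-u_j(s)$ is the sum of the $c_n$ over the spikes of neuron $j$ in $(s,s+1)$. As a function of $j$, it is a sum of at most $C$ cyclically shifted segments of the sequence $c_n$. For any $w\in\mathbb R^D$, let $K_sw$ be the increment of all $D$ components generated by the tangent vector $R_sw$. Lemma 1 yields

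$$w(s+1)=(1+K_s)\,w(s),\qquad\|K_sw\|_{BV}\le B\sum_i\gamma_i^{(s)}|w_i|,\tag{7}$$

where $B$ depends only on the four parameters. This is the only property of the network needed for Theorem 1.

## Volume growth

We look for scalar products in which the singular values of $K_s$ have a small sum. Bounding volume growth by such traces is classical [10]. The dyadic construction below rests on the known fact that partial sums factor through a Hilbert space at logarithmic cost, which goes back to work on the triangular projection [11].

**Lemma 2.** *Let $K_s$ be $D\times D$ matrices satisfying the inequality in (7), for arbitrary probability vectors $\gamma^{(s)}$. For $k\le D$ put $L=\lceil4\log_2(k+1)\rceil$. Then*

$$\limsup_{n\to\infty}\frac1n\log\big\|\wedge^k\big[(1+K_{n-1})\cdots(1+K_0)\big]\big\|\le(5B+1)(L+1).$$

*Proof.* Divide time into blocks of $k$ steps, and let $\bar\gamma^{(b)}$ be the average of $\gamma^{(s)}$ over block $b$. The probability vectors

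$$m_i^{(b)}=\frac1{2D}+\frac14\sum_{q\ge0}2^{-q}\,\bar\gamma_i^{(b+q)}$$

satisfy $m^{(b+1)}\le2m^{(b)}$, and $\gamma^{(s)}\le4k\,m^{(b)}$ for $s$ in block $b$.

Fix $b$ and cut $[0,1)$ into consecutive intervals $U_i$ of lengths $m_i^{(b)}$. Identify $w$ with the function $f$ equal to $w_i$ on $U_i$. Let $\Pi_l$ denote averaging over the dyadic intervals of length $2^{-l}$, with $\Pi_{-1}=0$. Define the Hilbert norm

$$|w|_b^2=\sum_{l=0}^L2^l\|(\Pi_l-\Pi_{l-1})f\|_2^2+2^L\|f-\Pi_Lf\|_2^2 .$$

It has three properties:

$$\|f\|_2\le|w|_b\le2^{L/2}\|f\|_2,\qquad\|\Pi_Lf\|_\infty\le\sqrt{L+1}\,|w|_b,\qquad|w|_b\le\sqrt{L+1}\,\|w\|_{BV}.\tag{8}$$

The first follows from orthogonality. For the second, $(\Pi_l-\Pi_{l-1})f$ is constant on intervals of length $2^{-l}$, so its supremum is at most $2^{l/2}$ times its $L^2$ norm. We then apply the Cauchy–Schwarz inequality to the sum over $l$.

For the third, let $f$ be the indicator of an interval $[0,z)$. Then $\|f-\Pi_lf\|_2^2\le2^{-l}/4$, whence $|w|_b^2\le1+L/2+1/4\le L+1$. Every $w$ is a combination of such indicators, with coefficients whose moduli add up to at most $\|w\|_{BV}$.

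Let $A_i(w)$ and $H_i(w)$ be the averages over $U_i$ of $\Pi_Lf$ and of $f-\Pi_Lf$, so that $w_i=A_i(w)+H_i(w)$. For $s$ in block $b$, split $K_s=K'+K''$, with

$$K'w=\sum_iA_i(w)\,K_se_i,\qquad K''w=\sum_iH_i(w)\,K_se_i,$$

where the $e_i$ are the coordinate vectors. By (7) and (8), $|K_se_i|_b\le B\sqrt{L+1}\,\gamma_i^{(s)}$, and each functional $A_i$ has norm at most $\sqrt{L+1}$. The trace norm of $K'$ is therefore at most $B(L+1)$. Moreover,

$$|K''w|_b\le4kB\sqrt{L+1}\int_0^1|f-\Pi_Lf|\le4kB\sqrt{L+1}\;2^{-L/2}\,|w|_b .$$

Since $2^{L/2}\ge k^2$, the $k$ largest singular values of $K_s$ add up to at most $5B(L+1)$. Each singular value of $1+K_s$ exceeds the corresponding one of $K_s$ by at most one. A single step thus multiplies $k$-volumes by at most $e^{5B(L+1)}$.

At the end of a block we change norm. By (8) and $m^{(b+1)}\le2m^{(b)}$, we have $|w|_{b+1}\le2^{(L+1)/2}|w|_b$. This multiplies $k$-volumes by at most $2^{k(L+1)/2}$, once every $k$ steps, and so adds less than $L+1$ to the growth rate. Finally, $m_i^{(b)}\ge1/(2D)$, so all the norms are equivalent to the Euclidean one with constants independent of $b$. ∎

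The matrix $D\Phi_n$ equals $R_n(1+K_{n-1})\cdots(1+K_0)$ composed with the fixed linear map that produces $w(0)$. The maps $R_n$ are bounded, and Lemma 1 controls the times between integers. Lemma 2 therefore proves Theorem 1.

The exclusion of exact clusters is necessary. For $g_s=g_c>0$, consider the fully synchronous orbit, of period $T$. Between spikes, $I$ is a linear function times $e^{-\alpha t}$, and $\dot I$ jumps upwards at each spike. Hence $I$ has its strict minimum at the spike, and $\varphi(I(0))>\varphi(\bar I)=T$, where the equality follows from (3). Perturbations of the potentials with zero sum in each population do not affect the fields. They give $2N-2$ exponents equal to $\varphi(I(0))/T-1>0$. This is the familiar instability of excitatory synchrony [12].

## Entropy and bulk spectrum

The entropy can be bounded whether or not clusters are present. We also consider the conditional exponent of a neuron, obtained by treating its input as an external signal. A spike multiplies $\delta x_j$ by $e^{\varphi(I)}$, so this exponent is

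$$\chi_j=-1+\lim_{t\to\infty}\frac1t\sum_{t_n<t,\ n\equiv j\ (\mathrm{mod}\ N)}\varphi(I(t_n)).$$

**Theorem 2.** *(a) Every invariant probability measure $\nu$ has Kolmogorov–Sinai entropy $h_\nu\le C\log(N+1)$.*

*(b) If $\nu$ is ergodic and carried by unclustered states, then*

$$\sum_{p,j}|\chi_j^p|\le C,\qquad\sum_{i=1}^d|\lambda_i|\le C\log(N+1).$$

*Proof.* (a) Clusters neither form nor break in finite time, and entropy is affine in $\nu$. We may thus assume a single cluster pattern and treat each cluster as one neuron. The pulse weights become unequal, but they still add up to one in each population. Nothing else about the weights was used above, so Theorem 1 holds for the reduced network. Because of the resets, we repeat Ruelle's covering argument [13] for this network.

Let $F=\Phi_n$, and partition $\mathcal B$ according to the number of spikes of each neuron in $(0,n]$. This partition $\mathcal P$ has at most $(Cn)^{2N}$ atoms. On each atom, $F$ is a smooth function of the initial state and the spike times. The spike times are Lipschitz on the convex set $\mathcal B$, by the Gronwall estimate of Lemma 1, which does not require distinct potentials. Thus $F$ is Lipschitz on each atom. It is differentiable $\nu$-almost everywhere, because by invariance a prescribed time is almost never a spike time.

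Let $\mathcal Q$ be a dyadic grid of cubes. Let $M(X)$ count the cubes met by the image of the atom of $\mathcal Q\vee\mathcal P$ that contains $X$. In terms of Shannon entropies,

$$h_\nu(F,\mathcal Q)\le H(F^{-1}\mathcal Q\,|\,\mathcal Q)\le H(\mathcal P)+\int\log M\,d\nu .$$

As the mesh tends to zero, $M$ stays uniformly bounded. At points of differentiability its upper limit is at most $c_d\max_{k\ge0}\|\wedge^kDF\|$, where $c_d$ depends only on the dimension. Fatou's lemma gives

$$nh_\nu\le2N\log(Cn)+\log c_d+\int\log\max_{k\ge0}\|\wedge^kD\Phi_n\|\,d\nu .$$

The integrand divided by $n$ is bounded above, by Lemma 1. Dividing by $n$, letting $n\to\infty$ and applying Fatou's lemma with Theorem 1 proves (a).

(b) We use Denjoy's distortion argument [14]. Since $I$ is Lipschitz, $|\varphi(\bar I_n)-\varphi(I(t_n))|\le C(t_{n+1}-t_n)$. Let $n_j(t)$ index the first spike of neuron $j$ after time $t$. Summing (4) gives

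$$\sum_j\Big|\ell_{n_j(t)}-\ell_j-\sum_{t_n<t,\ n\equiv j}\varphi(I(t_n))\Big|\le C(t+T_+).$$

The quantity $\max_j|\ell_{n_j(t)}-t|$ is a finite function of the state at time $t$. By Poincaré recurrence it is bounded along a sequence $t\to\infty$. Dividing by $t$ along this sequence yields $\sum_j|\chi_j|\le C$.

Between spikes, the vector field has divergence $-2N-4\alpha$. At a spike, the tangent map is triangular with determinant $e^{\varphi(I)}$. Therefore $\sum_i\lambda_i=-4\alpha+\sum_{p,j}\chi_j^p\ge-C$. Theorem 1 bounds the sum of the positive exponents by $C\log(N+1)$, and (b) follows. ∎

Part (b) shows that the average of $|\chi_j^p|$ over the network is $O(1/N)$. This proves, with a rate, that the conditional exponent vanishes in the thermodynamic limit, as was argued in [2]. It also gives $\lambda_{d+1-k}\ge-Ck^{-1}\log(N+1)$. At any fixed relative position $k/d\in(0,1)$ the exponents are thus $O(N^{-1}\log N)$. A scaling law $N^{-\beta}$ must have $\beta\ge1$, which excludes the value $1/2$ found for the systems of [8].

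## Kuramoto-like oscillators

How far pulse-coupled networks resemble phase models is another question raised in [2]. The absence of extensive chaos is common to both, and for smooth phase models the logarithm can be removed. Consider

$$\dot\theta_i^p=V^p(\theta_i^p,t),\qquad V^p(\theta,t)=\frac1N\sum_{q,j}\Gamma_{pq}(\theta,\theta_j^q(t)),\tag{9}$$

with $p,q\in\{0,1\}$ and smooth functions $\Gamma_{pq}$ that are $2\pi$-periodic in each argument. This includes the Kuramoto–Daido and Winfree models. The proof below is the same for any fixed number of populations. Let $S=\max\|\Gamma_{pq}\|_{C^4}$, and let $c$ denote absolute constants.

**Theorem 3.** *For (9), $\Lambda_k\le cS$ for all $N$, all $k$ and all unclustered states. The topological entropy is at most $cS$, and every ergodic measure on unclustered states has $\sum_i|\lambda_i|\le cS$.*

*Proof.* Given a tangent solution, choose smooth periodic functions $v^p(\theta,0)$ with values $\delta\theta_j^p(0)$ at the distinct points $\theta_j^p(0)$. Solve

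$$\partial_tv^p=v^p\partial_\theta V^p-V^p\partial_\theta v^p+\frac1N\sum_{q,j}\partial_2\Gamma_{pq}(\theta,\theta_j^q)\,\delta\theta_j^q .$$

Then $v^p(\theta_j^p(t),t)$ and $\delta\theta_j^p(t)$ obey the same scalar equation, and so coincide. The displayed equation therefore closes as $\partial_tv=\mathcal Lv$.

We use the norm $\sum_{p,n}\omega_n|v_n^p|^2$, where $v_n^p$ are the Fourier coefficients, $\omega_n=|n|^3$ for $n\ne0$, and $\omega_0=1$. This choice is suggested by the Weil–Petersson metric on vector fields of the circle [15]. Evaluation at a point is bounded in this norm, so it suffices to bound volumes of $k$ solutions $v$. Their logarithmic growth rate is $\sum_{i\le k}\langle\mathcal Le_i,e_i\rangle$, where the $e_i$ form an orthonormal basis of their span.

The coupling term is a sum of rank-one operators, each with trace norm at most $cS/N$. Its contribution is at most $cS$.

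For the transport term $\mathcal Tv=v\,\partial_\theta V-V\partial_\theta v$, symmetrization gives

$$2\langle\mathcal Tv,v\rangle=\mathrm i\sum_{r,n}W_{rn}V_{r-n}\,v_n\overline{v_r},\qquad W_{rn}=\omega_r(r-2n)+\omega_n(2r-n).$$

Put $m=r-n$. If $r$ and $n$ have the same sign, the leading terms cancel and $|W_{rn}|=|m|^3|r+n|$, with $|m|\le\max(|r|,|n|)$. Otherwise $|r|+|n|=|m|$ and $|W_{rn}|\le4|m|\max(\omega_r,\omega_n)$. In both cases

$$\frac{|W_{rn}|}{2\sqrt{\omega_r\omega_n}}\le2|m|^{5/2}\big(\omega_r^{-1/2}+\omega_n^{-1/2}\big).$$

Bessel's inequality gives $\sum_i\omega_n|(e_i^p)_n|^2\le1$, and $\sum_n\omega_n^{-1/2}$ converges. By the Cauchy–Schwarz inequality, the transport contribution is at most $c\sum_{p,m}|m|^{5/2}|V_m^p|\le cS$. Thus $\Lambda_k\le cS$.

Reversing time bounds the negative exponents in the same way. The argument also applies on each cluster subtorus, with unequal weights. There Ruelle's inequality [13], which bounds the entropy of a $C^1$ map of a compact manifold by the sum of its positive exponents, gives $h_\nu\le cS$ for every ergodic $\nu$. The variational principle then bounds the topological entropy. ∎

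A network of size $N$ is a cluster subsystem of every network whose size is a multiple of $N$. Whenever some network has positive entropy, as the simulations of [6] indicate, the order of the bound in Theorem 3 is therefore optimal.

## Conclusions

We have proved that the chaos of two populations of identical LIF neurons is not extensive. The entropy grows at most logarithmically with $N$, and the number of exponents above any positive threshold is bounded. The several positive exponents seen in [2] cannot belong to a growing band with a common positive limit. The reason is that identical one-dimensional units keep their order, so that the stretching accumulated by all the gaps of a population is controlled by the variation of a single field.

Our results are upper bounds, and the evidence that $\lambda_1>0$ at the parameters of [2] remains numerical. We also do not determine the signs of the bulk exponents. A finite fraction of them may be positive, but their sum is at most $C\log(N+1)$. Two quantitative questions remain: the value of $\beta\ge1$ in the chaotic state, and whether the logarithm, which is absent for smooth phase models, can be removed for $\alpha$-pulses.
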